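\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,epigraph,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{deflem}[theorem]{Definition-Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\MC}{\operatorname{MC}}

\begin{document}

\title{A Quantization of Generalized Complex Branes and 1-Shifted Coisotropics}
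\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a submanifold of a real or complex twisted Dirac manifold whose generalized tangent bundle meets the Dirac structure in a subbundle. We show that, after a pullback and a gauge transformation, it becomes a coisotropic submanifold of a formal Poisson manifold, and that this Poisson manifold is unique up to isomorphism. As a result, the Lie algebroid complex of the submanifold has a canonical homotopy Poisson structure and a curved $A_\infty$-quantization. In the real case, this answers two questions of Ait Mohamed and Mayrand for all infinitesimal 1-shifted coisotropics, with no regularity hypothesis. In the complex case, it quantizes every generalized complex brane. We also prove that the homotopy Poisson algebra of a brane controls all of its formal deformations.
\end{abstract}

\maketitle
\epigraph{The shortest path between two truths in the real domain passes through the complex domain.}{attributed to J.~Hadamard}
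\tableofcontents

\section{Introduction}
In this article, we attach a homotopy Poisson algebra and a deformation quantization to every generalized complex brane and to every infinitesimal 1-shifted coisotropic. Both constructions come from a single embedding theorem, which presents these objects as ordinary boundary conditions for the Poisson sigma model.

\subsection{Background}
A coisotropic submanifold $S$ of a Poisson manifold is a boundary condition for the Poisson sigma model \cite{CF04}. The classical observables on the boundary form the Chevalley-Eilenberg complex of the conormal Lie algebroid of $S$. Oh and Park \cite{OP05}, in the symplectic case, and Cattaneo and Felder \cite{CF07}, in general, found a homotopy Poisson ($P_\infty$) structure on this complex. Its Maurer-Cartan elements are the coisotropic deformations of $S$. The relative formality theorem of \cite{CF07} quantizes it to a curved $A_\infty$-algebra.

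There are two prominent classes of objects which have a Lie algebroid complex but no ambient Poisson manifold to which this theory applies.

The first consists of the \emph{infinitesimal 1-shifted coisotropics} of Mayrand \cite{May25}. These are certain maps $(M_1,L_1)\to(M_2,L_2)$ of twisted Dirac manifolds, and they encode many generalizations of Hamiltonian reduction. Derived geometry predicts that their complexes should be homotopy Poisson algebras and should admit quantizations \cite{MS18,Pri17}. Ait Mohamed and Mayrand ask how to construct these two structures; see Questions (2) and (3) in the introduction of \cite{AM26}. Their Theorems C and D give the answer for \emph{regular} coisotropics, those for which both kernels $L_i\cap TM_i$ have constant rank. Regularity already fails for the Cartan-Dirac structure of $SU(2)$, the target of $SU(2)$-valued moment maps.

The second class consists of the \emph{branes} of generalized complex geometry \cite{Gua11}. It contains complex submanifolds, Lagrangian submanifolds, and the coisotropic A-branes of Kapustin and Orlov \cite{KO03}. Kapustin and Li \cite{KL05} identified the classical open-string complex of a brane with the complex of a certain complex Lie algebroid. For space-filling branes, one knows that this complex resolves a holomorphic Poisson algebra \cite{Gua10}, whose quantization is the expected open-string algebra \cite{Kap05}. For general branes, Koerber and Martucci \cite{KM06} identified the first cohomology of the complex with the space of first-order deformations. Collier \cite{Col14} set up the deformation problem to all orders and found a dg Lie algebra which governs the locally trivializable deformations. To our knowledge, a general brane has not been given a $P_\infty$-algebra, a quantization, or an $L_\infty$-algebra governing all of its deformations.

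\subsection{Statement and Interpretation of Results}
One definition covers both classes. Let $L$ be a real or complex Dirac structure on $M$, twisted by a closed 3-form $H$. Let $S\subseteq M$ be a submanifold, and let $F$ be a 2-form on $S$ with $dF=H|_S$. Set
\begin{equation}\label{eq:tau}
\tau=\{X+\xi\in TS\oplus T^*M|_S \;:\; \xi|_{TS}=\iota_XF\},\qquad \ell=L|_S\cap\tau .
\end{equation}
We call $(S,F)$ a \emph{clean submanifold} if $\ell$ has constant rank. In that case $\ell$ is a Lie algebroid over $S$, and we write $A=\Gamma(\Lambda^\bullet\ell^*)$ for its Chevalley-Eilenberg algebra and $d_\ell$ for the differential.

A \emph{Poisson model} of $(S,F)$ is a formal Poisson manifold $P$ which contains $S$ as a coisotropic submanifold. Its Poisson structure is required to arise from $L$ by pullback along a map $P\to M$, followed by the gauge transformation by a 2-form extending $F$. The details are in Definition \ref{def:model}.

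\begin{theorem}\label{thm:main}
Let $(S,F)$ be a clean submanifold of a real or complex twisted Dirac manifold.
\begin{enumerate}
\item It has a Poisson model. In every model, the conormal Lie algebroid of $S$ is canonically isomorphic to $\ell$. Any two models are related by a Poisson isomorphism which is the identity on $S$ and on $\ell$.
\item The derived brackets of a model form a flat $P_\infty$-structure $(m_k)_{k\geq1}$ on $A$ with $m_1=d_\ell$. Up to isotopy, this structure does not depend on the model. If $f,g\in H^0(A,d_\ell)$, then there is a section $X_f+\xi$ of $L|_S$ with $X_f$ tangent to $S$ and $\xi|_{TS}-\iota_{X_f}F=df$, and $m_2(f,g)=\pm X_f(g)$.
\item There is a curved $A_\infty$-structure $(\mu_k)_{k\geq0}$ on $A[[\hbar]]$, given by multidifferential operators, which reduces to the wedge product modulo $\hbar$ and satisfies
\[
\mu_0=O(\hbar^2),\qquad \mu_k\circ\operatorname{Alt}_k=\pm\hbar\, m_k+O(\hbar^2)\quad(k\geq1).
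\]
Once the formality morphism of Theorem \ref{thm:CF} has been fixed for the vector bundle $\ell^*$, the isomorphism class of this structure does not depend on the model.
\end{enumerate}
\end{theorem}

Here $\operatorname{Alt}_k$ denotes graded antisymmetrization, and the signs depend only on conventions. An isotopy is in particular an $L_\infty$-isomorphism whose linear part is the identity.

An infinitesimal 1-shifted coisotropic is a map $c:M_1\to M_2$, compatible with the twisting 3-forms, for which
\[
B_c=\{(X_1+\xi_1,\;X_2+\xi_2)\in L_1\oplus c^*L_2 \;:\; c_*X_1=X_2,\ \xi_1=c^*\xi_2\}
\]
has constant rank. Write $-L_2=\{X-\xi:X+\xi\in L_2\}$. As observed in \cite[\S2.3]{AM26}, the graph of $c$, with $F=0$, is then a clean submanifold for $L_1\times(-L_2)$, and its algebroid is $B_c$. So we have:

\begin{corollary}
For every infinitesimal 1-shifted coisotropic $c$, regular or not, the complex $\Gamma(\Lambda^\bullet B_c^*)$ has a flat $P_\infty$-structure and a curved $A_\infty$-quantization as in Theorem \ref{thm: main}.
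\end{corollary}

On the graph of $c$, the formula for $m_2$ in part (2) becomes the formula for the reduced bracket in \cite[Theorem B]{AM26}.

Let us explain why no regularity is needed. The method of \cite{AM26} first embeds each ambient Dirac manifold in a Poisson manifold, using the extension by Cattaneo and Zambon \cite{CZ09} of Gotay's theorem \cite{Got82}. This adds one coordinate for each direction of the kernel, so the kernel has to be a vector bundle. We use a tautological 2-form, as Gotay does, but we thicken $S$ alone, and we thicken it along $\ell^*$. The resulting map $P\to M$ need not be an immersion or a submersion, and its rank may jump. The only nondegeneracy we need is that a single bundle map, from $\ell$ to the conormal bundle of $S$ in $P$, be invertible (Lemma \ref{lem:criterion}). The data for which this map is the identity form an affine space. Existence amounts to the fact that this space is nonempty, and uniqueness follows by moving along a segment in it.

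\subsection{Theorem \ref{thm:main} and the Deformations of a Brane}
Let $\cJ$ be a generalized complex structure on $M$, with $+i$-eigenbundle $L$. A pair $(S,F)$ is a \emph{brane} if $\tau$ is $\cJ$-invariant. The complexification of $\tau$ is then $\ell\oplus\bar\ell$. Every brane is therefore clean, even where the type of $\cJ$ changes, and $A$ is its Kapustin-Li complex. Thus Theorem \ref{thm:main} quantizes every brane.

The Poisson model of a brane has complex normal coordinates and is not a real neighborhood of $S$ in $M$. It is therefore not evident that its brackets say anything about real branes near $S$. Our second theorem shows that they do. Let $R=\RR\oplus\fm$ be a local Artin $\RR$-algebra, and let $\Def(R)$ be the set of deformations of the brane over $R$, modulo generalized Hamiltonian symmetries (Definition \ref{def:def}).

\begin{theorem}\label{thm:def}
For every generalized complex brane there is a bijection, natural in $R$,
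\[
\Def(R)\;\cong\;\MC(A\otimes_\RR\fm)/\text{gauge},
\]
where $A$ carries the $L_\infty$-structure of Theorem \ref{thm:main}(2).
\end{theorem}

No compactness or local triviality is assumed. In particular, the obstructions at all orders lie in $H^2(A,d_\ell)$. The proof complexifies the deformation problem. It then shows that the real deformations and the sections of the Poisson model are two slices for the same group action.

\subsection{How Far Is This from a Category of Branes?}
Theorem \ref{thm:main} provides a formal endomorphism algebra for one brane at a time. We do not construct morphisms between different branes, we do not address convergence in $\hbar$, and we do not study the dependence on the formality morphism. The curvature $\mu_0$ is to be expected, since it can be a genuine obstruction even for a zero of an ordinary Poisson structure \cite{Wil07}. A natural next question is whether two cleanly intersecting branes determine a bimodule over their two algebras.

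\subsection{Plan of the Paper}
Section \ref{sec:background} recalls derived brackets and the relative formality theorem. Section \ref{sec:models} defines Poisson models and deformations of branes, and gives examples. Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:def}.

\subsection{Conventions}
\begin{itemize}
\item We write $\KK=\RR$ or $\KK=\CC$ according as $L$ is real or complex. Functions, forms, and tangent and normal bundles have coefficients in $\KK$. The forms $H$ and $F$ are real.
\item We put $E=TM\oplus T^*M$, with the pairing $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$ and the bracket
\[
[X+\xi,Y+\eta]_H=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi+\iota_X\iota_YH .
\]
A Dirac structure is a Lagrangian subbundle whose sections are closed under this bracket.
\item For a 2-form $B$, we put $e^B(X+\xi)=X+\xi+\iota_XB$. The map $e^{-B}$ takes $H$-twisted Dirac structures to $(H-dB)$-twisted ones.
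\item For a form $\omega$, the symbol $\omega|_S$ denotes its pullback to $S$. If $\nu$ is a map to $M$ and $\eta$ is a section of $\nu^*T^*M$, then $\nu^*\eta$ denotes the 1-form $\eta\circ d\nu$.
\item A dot denotes the derivative in a parameter $t$. Tensor products with $R$ or $\fm$ are over $\RR$.
\end{itemize}

\subsection{Conventions Concerning Formal Neighborhoods}
Let $V\to S$ be a $\KK$-vector bundle. We write $\widehat V$ for the formal neighborhood of its zero section, with function sheaf $\cO=\prod_k\Gamma(\operatorname{Sym}^k_\KK V^*)$. The ideal of $S$ is $I$, and the projection to $S$ is $p$. We call such a space a \emph{thickening} of $S$. A morphism of thickenings is given, in base coordinates $x$ and fiber coordinates $y$, by Taylor substitutions $x\mapsto x+a$ and $y\mapsto b$ with $a,b\in I$. Vector fields are continuous derivations of $\cO$. A tubular neighborhood identifies the completion $\widehat M$ of $M$ along $S$ with the thickening $\widehat N$, where $N$ is the normal bundle.

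We need three elementary facts.
\begin{itemize}
\item A map of vector bundles on a thickening is invertible if it is invertible along $S$.
\item A morphism of thickenings is invertible if it induces an isomorphism on $I/I^2$.
\item A closed form $\omega$ with $\omega|_S=0$ has a primitive with coefficients in $I$.
\end{itemize}
The first two follow by induction on the power of $I$. For the third, decompose $\omega=\sum_{k\geq1}\omega_k$ into eigenvectors of the Euler field $e$, and take $\sum_k k^{-1}\iota_e\omega_k$.

\section{Background on Homotopy Poisson Algebras and their Quantization}\label{sec:background}
The material of this section is known. Throughout, $V\to S$ is a $\KK$-vector bundle and $A=\Gamma(\Lambda^\bullet V)$. Later we take $V=\ell^*$.

\subsection{Derived Brackets}\label{subsec:derived}
A \emph{$P_\infty$-structure} on $A$ is an $L_\infty$-structure whose brackets are multiderivations. It is \emph{flat} if its bracket with no inputs vanishes.

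Regard $A$ as the abelian subalgebra of vertical, fiberwise constant elements in the Schouten algebra of $\widehat V$. Let $\pr$ be the map which restricts a multivector field to $S$ and takes its normal part. For a multivector field $\gamma$, set
\[
\gamma^{(k)}(a_1,\dots,a_k)=\pr\,[\cdots[\gamma,a_1],\dots,a_k].
\]
With the usual signs, $\gamma\mapsto(\gamma^{(k)})_{k\geq0}$ is a morphism of graded Lie algebras into the multiderivations of $A$ \cite{Vor05,CF07}. A Poisson bivector $\Pi$ thus gives a $P_\infty$-structure $m_k=\Pi^{(k)}$. This structure is flat exactly when $S$ is coisotropic, and $m_1$ is then the differential of the conormal Lie algebroid $V^*$.

We say that $\gamma$ has \emph{arity} $k$ if $\gamma^{(j)}=0$ for $j\neq k$. A $q$-vector field of Euler weight $w$ has arity $q+w$. We call a vector field $Z$ \emph{small} if $Z(I^k)\subseteq I^{k+1}$ for all $k\geq0$. Equivalently, all of its components have arity at least 2. The derived brackets of a small vector field exponentiate to an $L_\infty$-isomorphism, with linear part the identity, between the structures of $\Pi$ and $e^{\mathcal L_Z}\Pi$ (compare \cite{CS08}). Such an isomorphism is called an \emph{isotopy}.

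\subsection{Maurer-Cartan Elements}\label{subsec:MC}
Assume that $S$ is coisotropic. Let $\sigma\in\Gamma(V)\otimes\fm$, and put $a=-\sigma$. A vector field $W$ along $\sigma$ splits uniquely as $d\sigma(X)+W^\perp$, with $W^\perp$ vertical.

The series $\sum_k\frac1{k!}[\cdots[\Pi,a],\dots,a]$ is the pullback of $\Pi$ under translation by $\sigma$. It follows that $a$ solves the Maurer-Cartan equation $\sum_k\frac1{k!}m_k(a,\dots,a)=0$ exactly when the graph of $\sigma$ is coisotropic. Two solutions are \emph{gauge equivalent} if they are joined by a polynomial path of solutions with $\dot a=\sum_k\frac1{k!}m_{k+1}(a,\dots,a,g)$, for some $g\in A^0\otimes\fm[t]$. After absorbing a sign into $g$, this equation reads
\begin{equation}\label{eq:gauge}
\dot\sigma=-(\Pi^\sharp d\,p^*g)^\perp .
\end{equation}
See \cite{OP05,SZ17} for more on this description.

\subsection{The Relative Formality Theorem}
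Let $\mathcal D(A)$ be the Hochschild dg Lie algebra of multidifferential operators on $A$. We take the product over all arities, including zero. Its Maurer-Cartan elements over $\hbar\KK[[\hbar]]$ are the curved $A_\infty$-deformations of the wedge product.

\begin{theorem}[Cattaneo-Felder \cite{CF07}, extending Kontsevich \cite{Kon03}]\label{thm:CF}
There is an $L_\infty$-morphism $(U_n)_{n\geq1}$ from the Schouten algebra of $\widehat V$ to $\mathcal D(A)$ with the following properties.
\begin{enumerate}
\item The antisymmetrization of $U_1(\gamma)$ is, up to sign, the sequence of derived brackets of $\gamma$.
\item The map $U_n$ is computed arity by arity, and it sends inputs of arities $k_1,\dots,k_n$ to an operator of arity $k_1+\dots+k_n+2-2n$.
\end{enumerate}
\end{theorem}

The formula in (2) says that $U_n$ preserves the internal grading of $A$.

\begin{remark}
The paper \cite{CF07} is written for real $V$, and we also need complex $V$. The morphism is obtained from Kontsevich's graph formula, which has real weights, by a Fedosov-type globalization that uses connections on $TS$ and $V$ \cite{Dol05,LSX18}. In a local frame of $V$, each of its components is a universal real polynomial in finitely many jets of the inputs and of the connections. The $L_\infty$-relations, property (1), and independence of the frame are polynomial identities in these jets and in the jets of the change of frame and its inverse. They hold for all real values of the jets, and hence for complex values. So the same formulas prove the theorem for complex $V$.
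\end{remark}

\section{Poisson Models of Clean Submanifolds and Deformations of Branes}\label{sec:models}
We now define the objects which appear in the two theorems. For a clean submanifold, $\ell$ is a Lie subalgebroid of $L$ \cite{KL05,AM26}; this will also follow from Lemma \ref{lem:criterion}.

\subsection{Poisson Models}
By a \emph{triple} we mean $(P,\nu,B)$, where $P$ is a thickening of $S$, $\nu:P\to\widehat M$ is a morphism of thickenings, and $B$ is a 2-form on $P$ with
\[
dB=\nu^*H,\qquad B|_S=F .
\]
A triple determines two bundle maps,
\begin{align*}
\Phi&:TP\oplus\nu^*L\to\nu^*TM\oplus T^*P, & \Phi(Z,Y+\eta)&=(Y-d\nu(Z),\ \nu^*\eta-\iota_ZB),\\
\lambda&:\ell\to I/I^2, & \lambda(X+\xi)&=\nu^*\xi-\iota_XB .
\end{align*}
The source and target of $\Phi$ have equal rank. The covector $\lambda(X+\xi)$ is conormal to $S$ because of \eqref{eq:tau}.

It is convenient to remove the twist at once. Fix an identification $\widehat M=\widehat N$. The form $H-p^*dF$ is closed and pulls back to zero on $S$, so there is a real 2-form $\widetilde F$ on $\widehat M$ with $d\widetilde F=H$ and $\widetilde F|_S=F$. Replace $L$ by $e^{-\widetilde F}L$, and replace each $B$ by $B-\nu^*\widetilde F$. This leaves $\lambda$ unchanged. It changes $\Phi$ only by an automorphism of the target which fixes $0\oplus T^*P$ pointwise. The definitions below are unaffected by such a change, so \emph{from now on we assume that $H=0$ and $F=0$}.

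\begin{deflem}\label{lem:pullback}
For a triple $(P,\nu,B)$, define the sheaf
\[
D(\nu,B)=\{Z+\nu^*\eta-\iota_ZB\;:\;d\nu(Z)+\eta\in\Gamma(\nu^*L)\}\subseteq\Gamma(TP\oplus T^*P).
\]
It is isotropic and closed under the bracket. If $\Phi$ is invertible, then $D(\nu,B)$ is the graph of a Poisson bivector $\Pi$, and $\Pi^\sharp\gamma$ is the first component of $\Phi^{-1}(0,\gamma)$. In that case, the second component defines a morphism of Lie algebroids $T^*P\to L$ over $\nu$.
\end{deflem}

\begin{proof}
This is the usual pullback of a Dirac structure. We give the computation to show that it is valid in the formal setting. Since $B$ is closed, $e^{-B}$ preserves the pairing and the bracket, so for the first claim we may take $B=0$. Isotropy then follows from that of $L$.

Let $e_a=Y_a+\eta_a$ be a local frame of $L$, with $[e_a,e_b]=c_{ab}^ce_c$. Consider sections $Z+f^a\nu^*\eta_a$ and $Z'+g^a\nu^*\eta_a$, where $d\nu(Z)=f^aY_a$ and $d\nu(Z')=g^aY_a$. Put
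\[
h^c=f^ag^b\,\nu^*c_{ab}^c+Z(g^c)-Z'(f^c).
\]
Then $d\nu([Z,Z'])=h^cY_c$, and Cartan's formula gives
\[
\mathcal L_Z(g^b\nu^*\eta_b)-\iota_{Z'}d(f^a\nu^*\eta_a)
=h^c\nu^*\eta_c+g^b\,\nu^*\langle e_a,e_b\rangle\,df^a=h^c\nu^*\eta_c .
\]
So $D(\nu,B)$ is closed under the bracket.

A section $Z+\gamma$ lies in $D(\nu,B)$ exactly when $\Phi(Z,u)=(0,\gamma)$ for some $u$. If $\Phi$ is invertible, then $D(\nu,B)$ is therefore an isotropic, involutive graph over $T^*P$, which is to say a Poisson structure. The formula for $h^c$ is the statement that $\gamma\mapsto u$ is a morphism of Lie algebroids.
\end{proof}

The proof of the first claim uses only that $B$ is closed. It applies equally to a map $P\times[0,1]\to\widehat M$ and a closed 2-form on $P\times[0,1]$.

\begin{definition}\label{def:model}
A \textbf{Poisson model} of $(S,F)$ is a triple for which $\Phi$ is invertible and $S$ is coisotropic for $\Pi$.
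\end{definition}

\begin{example}
Let $L$ be the graph of a Poisson structure, and let $F=0$. The clean submanifolds are then the pre-Poisson submanifolds of \cite{CZ09}. It is shown there that such a submanifold is coisotropic in a Poisson transversal. The completion of that transversal, with $\nu$ the inclusion and $B=0$, is a Poisson model. If $S$ is already coisotropic, we may take $P=\widehat M$. Thus Theorem \ref{thm:main} recovers the structures of \cite{CF07,CZ09}.
\end{example}

\begin{example}
A presymplectic leaf $S$ of $L$, with its leafwise 2-form, has $\tau=L|_S$ and is therefore clean. Take the conjugacy class of traceless elements in $SU(2)$, with the Cartan-Dirac structure. The kernel of $L$ at $g$ is $\ker(\operatorname{Ad}_g+1)$. It has rank 2 on $S$ and rank 0 elsewhere, so this example is not regular on any neighborhood of $S$.
\end{example}

\begin{example}
Every smooth complex curve in a holomorphic Poisson surface is a brane, with $F=0$, for the associated generalized complex structure. The curve may cross the zero locus of the Poisson structure, along which the type changes.
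\end{example}

\subsection{Deformations}\label{subsec:deformations}
A \emph{displacement} over $R$ is a pair
\[
s=(n,\alpha)\in\Gamma(N\oplus T^*S)\otimes\fm .
\]
We view $n$ as a map $S\to\widehat M=\widehat N$, and we think of $s$ as the graph of $n$ equipped with the 2-form $d\alpha$. When the 2-form of a brane is the curvature of a line bundle, $\alpha$ is the change of connection.

A vector field $Y$ along $n$ splits uniquely as $dn(X)+Y^\perp$, with $Y^\perp$ vertical. For a section $Y+\eta$ of $n^*E$, put
\begin{equation}\label{eq:kappa}
\kappa_s(Y+\eta)=(Y^\perp,\ n^*\eta-\iota_Xd\alpha).
\end{equation}
We apply $\kappa_s$ to sections of $E$ by first restricting them along $n$. The kernel $\tau_s$ of $\kappa_s$ is the generalized tangent bundle of the displacement. At $s=0$, the map $\kappa_0$ is the projection of $E|_S$ onto $E|_S/\tau=N\oplus T^*S$. The pairing identifies this quotient with $\tau^*$.

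Let $\fg=\Gamma(\widehat M,E)$, regarded as the semidirect product of the Lie algebra of vector fields with the module of 1-forms. The nilpotent group $\exp(\fg\otimes\fm)$ acts on displacements. A vector field moves the graph of $n$ and the form $\alpha$ by its flow, and a 1-form $\eta$ adds $n^*\eta$ to $\alpha$. The velocity of $u=Y+\eta$ at $s$ is
\begin{equation}\label{eq:velocity}
(Y^\perp,\ n^*\eta-\mathcal L_X\alpha)=\kappa_s\big(u-d\,p^*(\iota_X\alpha)\big).
\end{equation}
The group also acts on $E\otimes R$, through diffeomorphisms and the maps $e^{d\eta}$. An element $g$ takes $\tau_s$ to $\tau_{gs}$, and the generator $u$ acts on sections by $-[u,\cdot\,]_0$.

The bracket of $\fg$ differs from $[\cdot,\cdot]_0$ by an exact 1-form, and the exact 1-forms are an ideal of $\fg$. Hence
\[
\fk=\Gamma(L)+d\cO
\]
is a Lie subalgebra, and the group $K=\exp(\fk\otimes\fm)$ preserves $L\otimes R$.

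Now suppose that $(S,F)$ is a brane. The sections of $L$ are the expressions $\cJ v+iv$ with $v$ real. Since $i\,dg=-\cJ dg+(\cJ dg+i\,dg)$, we have
\begin{equation}\label{eq:split}
\fk=\fh\oplus\Gamma(L),\qquad \fh=\{df+\cJ dg: f,g\text{ real}\}.
\end{equation}
Thus $\fh$ is the Lie subalgebra of real elements of $\fk$. Its elements are the \emph{generalized Hamiltonian symmetries}.

\begin{definition}[Cf.\ \cite{KM06,Col14}]\label{def:def}
A \textbf{deformation} of the brane over $R$ is a real displacement $s$ such that $\tau_s$ is $\cJ$-invariant. We write $\Def(R)$ for the set of $\exp(\fh\otimes\fm)$-orbits of deformations.
\end{definition}

\section{The Proofs of the Main Results}\label{sec:proof}
We divide the argument into six lemmas. Lemma \ref{lem:criterion} reduces the definition of a model to linear algebra along $S$. Lemma \ref{lem:exist} writes down a model, and Lemma \ref{lem:unique} compares two models by means of a Dirac structure on a cylinder. Together they give Theorem \ref{thm:main}. After that, Lemma \ref{lem:slice} studies slices for the action of $K$, and Lemmas \ref{lem:poissonslice} and \ref{lem:realslice} apply it to the two sides of Theorem \ref{thm:def}.

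\subsection{Existence, Uniqueness, and Quantization}

\begin{lemma}\label{lem:criterion}
A triple is a Poisson model if and only if $\lambda$ is an isomorphism. In that case, $\lambda$ identifies $\ell$ with the conormal Lie algebroid of $S$.
\end{lemma}

\begin{proof}
We work at a point of $S$, where $d\nu$ is the identity on $TS$. For $u=X+\xi\in\ell$, we have
\begin{equation}\label{eq:phil}
\Phi(X,u)=(0,\lambda(u)).
\end{equation}

Suppose that $\lambda$ is an isomorphism and that $\Phi(Z,Y+\eta)=0$. Thus $Y=d\nu(Z)$ and $\nu^*\eta=\iota_ZB$. Since $L$ is isotropic, every $X+\xi\in\ell$ satisfies
\[
0=\xi(Y)+\eta(X)=(\nu^*\xi)(Z)+B(Z,X)=\lambda(X+\xi)(Z).
\]
As $\lambda$ is surjective, $Z$ is tangent to $S$. Hence $Y=Z$ and $\eta|_{TS}=\iota_Z(B|_S)$, so $Y+\eta$ lies in $\ell$. It is killed by $\lambda$, so it is zero, and then $Z=0$ as well. This shows that $\Phi$ is injective at each point of $S$. By the equality of ranks, $\Phi$ is invertible. Equation \eqref{eq:phil} gives $\Pi^\sharp\lambda(u)=X\in TS$, so $S$ is coisotropic.

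Conversely, suppose that the triple is a model. Equation \eqref{eq:phil} shows that $\lambda$ is injective. Given a conormal covector $\gamma$, put $(Z,u)=\Phi^{-1}(0,\gamma)$. Coisotropy gives $Z\in TS$, and it follows that $u\in\ell$ and $\lambda(u)=\gamma$.

Finally, $\lambda^{-1}$ is the restriction to the conormal algebroid of the morphism $T^*P\to L$ of Definition-Lemma \ref{lem:pullback}. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:exist}
Every clean submanifold has a Poisson model with $P=\widehat{\ell^*}$ and $\lambda=\mathrm{id}$.
\end{lemma}

\begin{proof}
Since $\ell$ is a subbundle of $\tau$, the restriction map $\tau^*\to\ell^*$ has a right inverse
\[
j=(j_N,j_T):\ell^*\longrightarrow\tau^*=N\oplus T^*S .
\]
Let $\nu:\widehat{\ell^*}\to\widehat N$ be the linear map $j_N$. Let $\theta$ be the 1-form on $\widehat{\ell^*}$ whose value at $w$ is $p^*(j_Tw)$, and put $B=d\theta$. Then $B$ is closed and $B|_S=0$. For a vertical vector $w$, we have
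\begin{equation}\label{eq:vertical}
d\nu(w)=j_Nw,\qquad \iota_wB=p^*(j_Tw).
\end{equation}
Therefore
\[
\lambda(X+\xi)(w)=\xi(j_Nw)+(j_Tw)(X)=(jw)(X+\xi)=w(X+\xi).
\]
So $\lambda$ is the identity, and Lemma \ref{lem:criterion} applies.
\end{proof}

We call this the \emph{linear model}. If $\KK=\RR$, then $\widetilde F$, $\nu$, and $B$ can be taken to be smooth, and $\Phi$ is invertible near the zero section. In that case, the linear model is the Taylor expansion of a smooth Poisson structure on a neighborhood of $S$ in $\ell^*$.

The next proof is a Moser argument. For related uses of paths in a Dirac structure, see \cite{BLM19}.

\begin{lemma}\label{lem:unique}
Every Poisson model can be identified with one having $P=\widehat{\ell^*}$ and $\lambda=\mathrm{id}$. If $\Pi_0$ and $\Pi_1$ are the bivectors of two models of this form, then $\Pi_1=e^{\mathcal L_Z}\Pi_0$ for a small vector field $Z$.
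\end{lemma}

\begin{proof}
Let $(P,\nu,B)$ be a model. The retraction $p\circ\nu:P\to S$ makes $\cO_P$ an algebra over the functions on $S$. Using a partition of unity, lift $\lambda$ to a map $\Gamma(\ell)\to I$ which is linear over these functions. The lift extends to an isomorphism $P\cong\widehat{\ell^*}$. Under this isomorphism, $\lambda=\mathrm{id}$ and $\nu$ commutes with the projections to $S$.

An automorphism of $\cO$ which is the identity on every $I^k/I^{k+1}$ has a logarithm, and the logarithm is a small vector field. It therefore suffices to find a Poisson isomorphism of this kind between two models $(\nu_0,B_0)$ and $(\nu_1,B_1)$ in the normal form just described.

\emph{A path of models.} Each $\nu_i$ is determined by a map $\Gamma(N^*)\to I$ which is linear over the functions on $S$. Let $\nu_t$ be the linear interpolation of these maps. Write $B_1-B_0=d\beta$, where $\beta$ has coefficients in $I$, and put $B_t=B_0+t\,d\beta$. The map $\lambda_t$ is affine in $t$ and is the identity at both ends. So $\lambda_t=\mathrm{id}$ for all $t$, and each $(\nu_t,B_t)$ is a model, with bivector $\Pi_t$. Define $Z_t$ and $Y_t+\eta_t$ by
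\begin{equation}\label{eq:moser}
\Phi_t(Z_t,Y_t+\eta_t)=(\dot\nu_t,\beta).
\end{equation}
The right side vanishes along $S$, and hence so do $Z_t$ and $Y_t+\eta_t$.

\emph{The field $Z_t$ is small.} Fix $x\in S$ and $w\in T_xP$. A section which vanishes along $S$ has a well-defined derivative in the direction $w$, which we denote by a prime. Differentiating \eqref{eq:moser} gives
\[
Y_t'-d\nu_t(Z_t')=(\dot\nu_t)',\qquad \nu_t^*\eta_t'-\iota_{Z_t'}B_t=\beta',\qquad Y_t'+\eta_t'\in L_x .
\]
Let $u=X+\xi\in\ell_x$. Apply $\xi$ to the first equation, evaluate the second on $X$, and add the results. The terms in $Y_t'$ and $\eta_t'$ cancel because $L$ is isotropic. Moreover $\beta'(X)=d\beta(w,X)$, since $\beta$ vanishes along $S$. We obtain
\[
-\lambda_t(u)(Z_t')=\frac{d}{dt}\Big(\xi(d\nu_t(w))+B_t(w,X)\Big)=\frac d{dt}\,\lambda_t(u)(w)=0 .
\]
Thus $Z_t'$ is tangent to $S$. In local coordinates, the components of $Z_t$ along $S$ lie in $I$ and the vertical components lie in $I^2$. So $Z_t$ is small.

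\emph{The cylinder.} On $P\times[0,1]$, consider the map $\boldsymbol\nu=(\nu_t)$ and the closed 2-form $\mathbf B=B_t+dt\wedge\beta$. The sheaf $\mathbf D=D(\boldsymbol\nu,\mathbf B)$ is isotropic and closed under the bracket. Put $W=\partial_t+Z_t$. By \eqref{eq:moser}, we have $d\boldsymbol\nu(W)=Y_t$, and $\boldsymbol\nu^*\eta_t-\iota_W\mathbf B$ is a multiple $c\,dt$ of $dt$. So $W+c\,dt\in\mathbf D$. Pairing this section with itself gives $c=0$. Hence $W\in\mathbf D$.

Call a function $f=(f_t)$ on the cylinder \emph{invariant} if $Wf=0$. For such a function, put $X_f=\Pi_t^\sharp df_t$. By the definition of $\Pi_t$, the sheaf $\mathbf D$ contains $X_f+df_t+c\,dt$ for some $c$. Pairing with $W$ gives $c=-Z_tf_t=\dot f_t$. So $X_f+df\in\mathbf D$, where $df$ is the differential on the cylinder. It follows that
\[
[W,X_f+df]_0=[W,X_f]+d(Wf)=[W,X_f]
\]
belongs to $\mathbf D$. If $g$ is also invariant, then pairing with $X_g+dg$ gives $[W,X_f](g)=0$, that is, $W(X_fg)=0$. In other words, $\{f_t,g_t\}_t$ is invariant.

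Because $Z_t$ is small, the equation $\dot f_t=-Z_tf_t$ has a unique solution for each $f_0$, obtained by integrating one power of $I$ at a time. The map $f_0\mapsto f_1$ is an algebra automorphism which is the identity on every $I^k/I^{k+1}$. We have just shown that it carries $\{\cdot,\cdot\}_0$ to $\{\cdot,\cdot\}_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is the combination of the three lemmas.

For part (2), identify a model with $\widehat{\ell^*}$ so that $\lambda=\mathrm{id}$, and take its derived brackets. By Section \ref{subsec:derived} and Lemma \ref{lem:criterion}, they form a flat $P_\infty$-structure with $m_1=d_\ell$. By Lemma \ref{lem:unique}, any other model or identification gives an isotopic structure.

Let $f\in H^0(A,d_\ell)$, and put $(X_f,u)=\Phi^{-1}(0,d\,p^*f)$ along $S$. Since $df$ annihilates $\Pi^\sharp\lambda(\ell)$, the vector $X_f$ is tangent to $S$. Hence $u=X_f+\xi$ satisfies the condition in the theorem, and $m_2(f,g)=\pm X_f(g)$. Two sections satisfying that condition differ by a section of $\ell$, so they give the same value of $X_f(g)$ for $g\in H^0(A,d_\ell)$.

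For part (3), apply Theorem \ref{thm:CF} to the Maurer-Cartan element $\hbar\Pi$. We obtain the curved $A_\infty$-structure
\[
\mu=\wedge+\sum_{n\geq1}\frac{\hbar^n}{n!}\,U_n(\Pi,\dots,\Pi).
\]
The stated limits follow from property (1) of that theorem and from $m_0=0$.

To compare two models, put $\Pi_t=e^{t\mathcal L_Z}\Pi_0$, with $Z$ as in Lemma \ref{lem:unique}. An $L_\infty$-morphism takes gauge paths to gauge paths. So the corresponding structures satisfy $\dot\mu_t=\pm[z_t,\mu_t]$, where
\[
z_t=\sum_{n\geq0}\frac{\hbar^n}{n!}\,U_{n+1}(Z,\Pi_t,\dots,\Pi_t).
\]
Assign the weight $k-1+n$ to an operator of arity $k$ multiplied by $\hbar^n$. This weight is additive under the Gerstenhaber bracket. The components of $Z$ have arity at least 2, and those of $\Pi_t$ have arity at least 1. By property (2), the $n$th term of $z_t$ has arity at least $2-n$, and hence weight at least 1. The gauge equation therefore integrates weight by weight. The result is an isomorphism of curved $A_\infty$-algebras whose constant term is $O(\hbar^2)$ and whose linear term is $\mathrm{id}+O(\hbar)$.
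\end{proof}

\subsection{The Deformation Functor}
Call a displacement $s$ \emph{clean} if every section of $\ell$ is the reduction modulo $\fm$ of a section of $n^*L\cap\tau_s$. We use the same definition for paths, with $\fm[t]$ in place of $\fm$. The group $K$ preserves $L$ and is trivial modulo $\fm$, so it preserves cleanness. Let $\mathcal C(R)$ be the set of $K$-orbits of clean displacements. For a brane these displacements are complex. We will identify both sides of Theorem \ref{thm:def} with $\mathcal C(R)$.

A \emph{$\fk$-path} is a displacement $s_t$ with coefficients in $\fm[t]$ such that $\dot s_t=\kappa_{s_t}(u_t)$ for some $u_t\in\fk\otimes\fm[t]$. Since $\fk$ contains the exact forms, Equation \eqref{eq:velocity} shows that these are the integral curves of time-dependent elements of $\fk\otimes\fm$. Such elements can be integrated in the nilpotent group. Thus the $\fk$-paths are exactly the paths $g_ts_0$ with $g_t\in\exp(\fk\otimes\fm[t])$ and $g_0=1$. The same statements hold for real displacements and $\fh$-paths.

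\begin{lemma}\label{lem:slice}
Let $\Sigma\subseteq\Gamma(\tau^*)$ be a real vector subspace with $\Sigma+\kappa_0(\fk)=\Gamma(\tau^*)$. Then every $K$-orbit meets $\Sigma\otimes\fm$. Any two points of $\Sigma\otimes\fm$ in the same orbit are joined by a $\fk$-path in $\Sigma\otimes\fm[t]$.
\end{lemma}

\begin{proof}
Choose a real linear map $q:\Gamma(\tau^*)\to\fk$ which vanishes on $\Sigma$ and satisfies $s-\kappa_0(q(s))\in\Sigma$ for all $s$. Put $T(s)=\exp(-q(s))\,s$. The map $T$ fixes $\Sigma\otimes\fm$ pointwise.

Suppose that $s$ lies in $\Sigma\otimes\fm$ modulo $\fm^k$. Then $q(s)\in\fk\otimes\fm^k$, and so
\[
T(s)\equiv s-\kappa_0(q(s))\pmod{\fm^{k+1}}.
\]
Thus $T(s)$ lies in $\Sigma\otimes\fm$ modulo $\fm^{k+1}$. If $\fm^r=0$, then $T^r$ takes values in $\Sigma\otimes\fm$. This proves the first claim.

Now let $s_0$ and $s_1=\exp(u)s_0$ belong to $\Sigma\otimes\fm$. Apply $T^r$, with coefficients in $\fm[t]$, to the path $\exp(tu)s_0$. The result lies in $\Sigma\otimes\fm[t]$ and has the same endpoints. It has the form $g_ts_0$ with $g_t\in\exp(\fk\otimes\fm[t])$ and $g_0=1$, so it is a $\fk$-path.
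\end{proof}

\begin{lemma}\label{lem:poissonslice}
For the linear model, the map $a\mapsto-ja$ induces a bijection
\[
\MC(A\otimes\fm)/\text{gauge}\longrightarrow\mathcal C(R).
\]
\end{lemma}

\begin{proof}
Let $\sigma\in\Gamma(\ell^*)\otimes\fm$, and put $s=j\sigma=(n,\alpha)$. Then $n=\nu\circ\sigma$ and $\alpha=\sigma^*\theta$, so $d\alpha=\sigma^*B$. Suppose that $\Phi(W,u)=(0,\gamma)$ along $\sigma$. Write $W=d\sigma(X)+W^\perp$ and $u=Y+\eta$. By \eqref{eq:vertical},
\[
Y=dn(X)+j_NW^\perp,\qquad \sigma^*\gamma=n^*\eta-\iota_Xd\alpha-j_TW^\perp .
\]
Comparing with \eqref{eq:kappa}, we find
\begin{equation}\label{eq:key}
\kappa_s(u)=j(W^\perp)+(0,\sigma^*\gamma),\qquad W=\Pi^\sharp\gamma .
\end{equation}

We claim first that $s$ is clean exactly when the graph of $\sigma$ is coisotropic. Suppose that the graph is coisotropic. Given a section $u_0$ of $\ell$, lift $\lambda(u_0)$ to a covector field $\gamma$ along $\sigma$ with $\sigma^*\gamma=0$. Put $(W,u)=\Phi^{-1}(0,\gamma)$. Then $W^\perp=0$, so $\kappa_s(u)=0$ by \eqref{eq:key}. The section $u$ reduces to $u_0$ by \eqref{eq:phil}.

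Conversely, let $u=dn(X)+\eta$ be a section of $n^*L\cap\tau_s$ which reduces to $u_0$. Put $W=d\sigma(X)$ and $\gamma=\nu^*\eta-\iota_WB$. Then $\Phi(W,u)=(0,\gamma)$, and \eqref{eq:key} gives $\sigma^*\gamma=0$. So $\gamma$ is conormal to the graph, it reduces to $\lambda(u_0)$, and $\Pi^\sharp\gamma$ is tangent to the graph. If $s$ is clean, such sections $\gamma$ generate the conormal bundle, by Nakayama's lemma. This proves the claim. The argument also works over $\fm[t]$.

We claim next that a path $\sigma_t$ of coisotropic sections solves \eqref{eq:gauge} for some $g$ exactly when $s_t=j\sigma_t$ is a $\fk$-path. Every section of $n^*L$ with coefficients in $\fm[t]$ extends to $\widehat M$. So the latter condition says that
\begin{equation}\label{eq:kpath}
j\dot\sigma=\kappa_s(u)+(0,dg)
\end{equation}
for some section $u$ of $n^*L$ and some function $g$, both with coefficients in $\fm[t]$.

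If \eqref{eq:gauge} holds, apply \eqref{eq:key} with $\gamma=-d\,p^*g$. This gives \eqref{eq:kpath}. Conversely, suppose that \eqref{eq:kpath} holds with $u=Y+\eta$. Its first component says that $Y=dn(X)+j_N\dot\sigma$ for some $X$. So $Y=d\nu(W)$, where $W=d\sigma(X)+\dot\sigma$. Put $\gamma=\nu^*\eta-\iota_WB$. Comparing \eqref{eq:key} with \eqref{eq:kpath} gives $\sigma^*\gamma=-dg$. Thus $\gamma+d\,p^*g$ is conormal to the graph, and coisotropy yields
\[
\dot\sigma=(\Pi^\sharp\gamma)^\perp=-(\Pi^\sharp d\,p^*g)^\perp .
\]

By Section \ref{subsec:MC}, the two claims show that the map of the lemma is well defined. Since $L$ is Lagrangian, $\kappa_0(L)$ is the annihilator of $\ell$ in $\tau^*$, and $j(\ell^*)$ is a complement to it. So Lemma \ref{lem:slice} applies to $\Sigma=j\Gamma(\ell^*)$. Its first assertion gives surjectivity. Its second gives injectivity, because a $\fk$-path which starts at a clean displacement is clean.
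\end{proof}

\begin{lemma}\label{lem:realslice}
For a brane, the inclusion of real displacements into complex ones induces a bijection $\Def(R)\to\mathcal C(R)$.
\end{lemma}

\begin{proof}
Let $s$ be a real displacement. Suppose that $\tau_s$ is $\cJ$-invariant. Lift a section of $\ell$ to $\tau_s$ and apply the projector $\frac12(1-i\cJ)$. The result is a lift to $n^*L\cap\tau_s$, so $s$ is clean. Conversely, suppose that $s$ is clean. The lifts of sections of $\ell$, together with their conjugates, generate $\tau_s$ by Nakayama's lemma. They are eigenvectors of $\cJ$, so $\tau_s$ is $\cJ$-invariant. Thus the deformations are precisely the real clean displacements, and the same holds for paths. Since $\fh\subseteq\fk$, the map of the lemma is well defined.

As a real vector bundle, $E$ is the direct sum of $L$ and the subbundle of real vectors. So Lemma \ref{lem:slice} applies with $\Sigma$ the space of real sections of $\tau^*$. This gives surjectivity. It also shows that two deformations in the same $K$-orbit are joined by a real $\fk$-path $s_t$. This path is clean, so $\tau_{s_t}$ is $\cJ$-invariant.

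By \eqref{eq:split}, we may write
\[
\dot s_t=\kappa_{s_t}(h_t)+\kappa_{s_t}(\cJ v_t+iv_t),
\]
where $h_t\in\fh\otimes\fm[t]$ and $v_t$ is real. Taking imaginary parts gives $\kappa_{s_t}(v_t)=0$. So the restriction of $v_t$ lies in $\tau_{s_t}$, and therefore so does that of $\cJ v_t$. Hence $\dot s_t=\kappa_{s_t}(h_t)$. The path is an $\fh$-path, and its endpoints define the same element of $\Def(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
An $L_\infty$-isomorphism induces a natural bijection on Maurer-Cartan elements modulo gauge. By Theorem \ref{thm:main}(2), we may therefore use the linear model. Lemmas \ref{lem:poissonslice} and \ref{lem:realslice} then identify both sides with $\mathcal C(R)$, by maps which are natural in $R$.
\end{proof}

\begin{thebibliography}{BLM19}
\bibitem[AM26]{AM26} Y.~Ait Mohamed and M.~Mayrand. \emph{Integration and quantization of 1-shifted coisotropics}. 2026. arXiv:2610.10151.
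\bibitem[BLM19]{BLM19} H.~Bursztyn, H.~Lima, and E.~Meinrenken. ``Splitting theorems for Poisson and related structures''. \emph{J. Reine Angew. Math.} 754 (2019).
\bibitem[CF04]{CF04} A.~S.~Cattaneo and G.~Felder. ``Coisotropic submanifolds in Poisson geometry and branes in the Poisson sigma model''. \emph{Lett. Math. Phys.} 69 (2004).
\bibitem[CF07]{CF07} A.~S.~Cattaneo and G.~Felder. ``Relative formality theorem and quantisation of coisotropic submanifolds''. \emph{Adv. Math.} 208 (2007).
\bibitem[Col14]{Col14} B.~L.~Collier. \emph{Deformations of generalized complex branes}. arXiv preprint, 2014.
\bibitem[CS08]{CS08} A.~S.~Cattaneo and F.~Sch\"atz. ``Equivalences of higher derived brackets''. \emph{J. Pure Appl. Algebra} 212 (2008).
\bibitem[CZ09]{CZ09} A.~S.~Cattaneo and M.~Zambon. ``Coisotropic embeddings in Poisson manifolds''. \emph{Trans. Amer. Math. Soc.} 361 (2009).
\bibitem[Dol05]{Dol05} V.~Dolgushev. ``Covariant and equivariant formality theorems''. \emph{Adv. Math.} 191 (2005).
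\bibitem[Got82]{Got82} M.~J.~Gotay. ``On coisotropic imbeddings of presymplectic manifolds''. \emph{Proc. Amer. Math. Soc.} 84 (1982).
\bibitem[Gua10]{Gua10} M.~Gualtieri. ``Branes on Poisson varieties''. \emph{The Many Facets of Geometry}. Oxford University Press, 2010.
\bibitem[Gua11]{Gua11} M.~Gualtieri. ``Generalized complex geometry''. \emph{Ann. of Math.} 174 (2011).
\bibitem[Kap05]{Kap05} A.~Kapustin. \emph{A-branes and noncommutative geometry}. 2005. arXiv:hep-th/0502212.
\bibitem[KL05]{KL05} A.~Kapustin and Y.~Li. ``Open-string BRST cohomology for generalized complex branes''. \emph{Adv. Theor. Math. Phys.} 9 (2005).
\bibitem[KM06]{KM06} P.~Koerber and L.~Martucci. ``Deformations of calibrated D-branes in flux generalized complex manifolds''. \emph{J. High Energy Phys.} 12 (2006), 062.
\bibitem[KO03]{KO03} A.~Kapustin and D.~Orlov. ``Remarks on A-branes, mirror symmetry, and the Fukaya category''. \emph{J. Geom. Phys.} 48 (2003).
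\bibitem[Kon03]{Kon03} M.~Kontsevich. ``Deformation quantization of Poisson manifolds''. \emph{Lett. Math. Phys.} 66 (2003).
\bibitem[LSX18]{LSX18} H.-Y.~Liao, M.~Sti\'enon, and P.~Xu. ``Formality theorem for differential graded manifolds''. \emph{C. R. Math. Acad. Sci. Paris} 356 (2018).
\bibitem[May25]{May25} M.~Mayrand. ``Shifted coisotropic structures for differentiable stacks''. \emph{Adv. Math.} (2025).
\bibitem[MS18]{MS18} V.~Melani and P.~Safronov. ``Derived coisotropic structures II: stacks and quantization''. \emph{Selecta Math.} 24 (2018).
\bibitem[OP05]{OP05} Y.-G.~Oh and J.-S.~Park. ``Deformations of coisotropic submanifolds and strong homotopy Lie algebroids''. \emph{Invent. Math.} 161 (2005).
\bibitem[Pri17]{Pri17} J.~P.~Pridham. \emph{Quantisation of derived Poisson structures}. 2017. arXiv:1708.00496.
\bibitem[SZ17]{SZ17} F.~Sch\"atz and M.~Zambon. ``Equivalences of coisotropic submanifolds''. \emph{J. Symplectic Geom.} 15 (2017).
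\bibitem[Vor05]{Vor05} T.~Voronov. ``Higher derived brackets and homotopy algebras''. \emph{J. Pure Appl. Algebra} 202 (2005).
\bibitem[Wil07]{Wil07} T.~Willwacher. ``A counterexample to the quantizability of modules''. \emph{Lett. Math. Phys.} 81 (2007).
\end{thebibliography}

\end{document}
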